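# Fractional Hessian equations without semiconcavity: uniform ellipticity and the sharp exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known uniform ellipticity theorems for fractional Monge–Ampère and $k$-Hessian operators assume semiconcavity of order at least $2s$, the order of the equation. We remove this assumption for solutions. For all $2\le k\le n$ and $0<s<1$, a viscosity solution of class $C^\gamma$, $\gamma>2s(1-1/k)$, with positive Hölder right-hand side is classical, and the operator is locally uniformly elliptic on it. A one-sided $C^\gamma$ bound suffices. The result fails at $\gamma=2s(1-1/k)$ for every $n,k,s$. We also treat a larger class of operators, including the Hessian quotients.

## 1. Introduction

### Setting

Let $n\ge2$ and $0<s<1$. As in [GJ], let $\Gamma\subsetneq\mathbb R^n$ be an open convex symmetric cone containing the positive cone $\Gamma_n$. Let $f\in C^2(\Gamma)\cap C(\overline\Gamma)$ be symmetric, concave and homogeneous of degree one, with $f>0$ and $f_i>0$ in $\Gamma$, and $f=0$ on $\partial\Gamma$. The main example is $\sigma_k^{1/k}$ on the Gårding cone $\Gamma_k$.

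Let $\mathcal M$ be the set of symmetric matrices whose eigenvalue vector is $Df(\lambda)$ for some $\lambda\in\Gamma$. Equivalently, $\mathcal M$ is the range of $DF$, where $F(T)=f(\lambda(T))$. Put $\mathcal M_{\theta,\Lambda}=\{M\in\mathcal M:\theta I\le M\le\Lambda I\}$. We write $|M|$ for the operator norm.

With $\delta(u,x,y)=u(x+y)+u(x-y)-2u(x)$, define for $M>0$
$$
L_Mu(x)=\frac{c_{n,s}}2\int\frac{\delta(u,x,M^{1/2}y)}{|y|^{n+2s}}\,dy=\frac12\int\delta(u,x,y)\,\mathcal K_M(y)\,dy,\qquad 
\mathcal K_M(y)=\frac{c_{n,s}(\det M)^{-1/2}}{|M^{-1/2}y|^{n+2s}},
$$
normalized so that $L_I=-(-\Delta)^s$. Set
$$
\mathcal F_s[u]=\inf_{M\in\mathcal M}L_Mu,\qquad \mathcal F_s^{\theta,\Lambda}[u]=\inf_{M\in\mathcal M_{\theta,\Lambda}}L_Mu .
$$
These are the operators of [GJ] multiplied by $c_{n,s}\asymp s(1-s)$.

Throughout, $u$ is continuous on $\mathbb R^n$ and $u=O(|x|^b)$ at infinity, for some $0\le b<2s$. Viscosity solutions are defined as in [CS1, GJ]. If $g\in C^2(\overline{\mathcal U})$ touches $u$ strictly from above (below) at $x$ in a neighbourhood $\mathcal U$, then the function $v$ equal to $g$ in $\mathcal U$ and to $u$ outside must satisfy $\mathcal F_s[v](x)\ge\psi(x)$ (respectively $\le$).

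### Previous results

Suppose that $\mathcal F_s[u]\ge\eta>0$ and $f=\sigma_k^{1/k}$. Uniform ellipticity, meaning $\mathcal F_s[u]=\mathcal F_s^{\theta,\Lambda}[u]$, is known in the following cases.

* For $s>1/2$ and $u$ globally Lipschitz and semiconcave, it is due to Caffarelli–Charro [CC] for $k=n$, to Wu [W] for $k=2$, and to Gan–Jiao [GJ] for all $2\le k\le n$. Gan and Jiao also treat $\tilde f_k(\lambda)=\sigma_k^{1/k}(\sigma_1(\lambda)\mathbf 1-\lambda)$, where $\mathbf 1=(1,\dots,1)$.
* For $k=2$ and all $s\in(0,1)$, Charro, González and Soria-Carro [CGS] prove it under a nonlocal semiconcavity condition of order $2s$. Their condition holds if $\delta(u,x,y)\le m(|y|)$ globally, with $\int_0^\infty m(t)t^{-1-2s}dt<\infty$.

Each of these hypotheses already bounds $(-\Delta)^su$. Our main theorem starts strictly below the order of the equation.

### New results

**Theorem 1.** Let $f=\sigma_k^{1/k}$, $2\le k\le n$, $0<s<1$, and
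$$2s\Big(1-\frac1k\Big)<\gamma<2s .$$
Suppose that
$$
|u(x)|\le A(1+|x|)^b,\qquad \delta(u,x,y)\le A|y|^\gamma\qquad(x,y\in\mathbb R^n).\tag{1}
$$
Suppose that $\mathcal F_s[u]=\psi$ in $B_1$ in the viscosity sense, where $\psi\in C^{0,\alpha}(\overline{B_1})$, $0<\alpha\le1$, and $\psi\ge\eta>0$. Then
$$
\|u\|_{C^{2s+\alpha'}(B_{1/2})}\le C,\qquad \mathcal F_s[u]=\mathcal F_s^{\theta,\Lambda}[u]=\psi\quad\text{at every point of }B_{1/2},
$$
and the infimum is attained in $\mathcal M_{\theta,\Lambda}$. The positive constants $\theta,\Lambda,\alpha',C$ depend only on $n,f,s,\gamma,b,A,\alpha,\eta$ and $\|\psi\|_{C^{0,\alpha}}$.

For example, take $\gamma=1$. For $k=2$ and every $s\in(1/2,1)$, every globally Lipschitz solution with positive Hölder right-hand side is classical. For general $k$ the same holds when $1/2<s<k/(2k-2)$.

**Theorem 2 (sharpness).** Let $f=\sigma_k^{1/k}$, $2\le k\le n$, $0<s<1$ and $\gamma=2s(1-1/k)$. Write $z=(x_1,\dots,x_{k-1})$. There is a function $u$ with the following properties.

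* It satisfies (1), and even $|\delta(u,x,y)|\le A|y|^\gamma$.
* It is a viscosity solution of $\mathcal F_s[u]=\psi$ in $B_1$, with $\psi$ positive and Lipschitz on $\overline{B_1}$.
* It equals $|z|^\gamma$ in $B_1$, and $\mathcal F_s^{\theta,\Lambda}[u]\to+\infty$ as $z\to0$ in $B_1$, for all $\theta,\Lambda$.

As $s\to1$ the threshold tends to Urbas' exponent $C^{1,1-2/k}$ for the classical $k$-Hessian equation [U]. The example is modelled on Pogorelov's, but it exists already for $n=k=2$.

We prove Theorem 1 for a larger class. For $d\ge1$ and $0\le p<1$, we say that $f$ satisfies $H(d,p)$ if, for some $C_0$,
$$
|\lambda|\le C_0\,\sigma_1(\lambda),\qquad C_0^{-1}\sigma_1(\lambda)^{-1/(1-p)}\le f_i(\lambda)\le C_0\,\sigma_1(\lambda)^{d-1}\qquad\text{on }\Sigma:=\{f=1\}.
$$
By Lemma 4 below, $\sigma_k^{1/k}$ and $\tilde f_k$ satisfy $H(k,0)$, and $(\sigma_k/\sigma_l)^{1/(k-l)}$ satisfies $H(k-l,\frac12)$.

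**Theorem 3.** In (a) and (b), let $f$ satisfy $H(d,p)$, let $p<s<1$, and let
$$
q=\frac p{s-p},\qquad 2s\Big(1-\frac1{d+q}\Big)<\gamma<2s .
$$

**(a) Subsolutions.** Let $\mathcal F_s[u]\ge\eta>0$ near a point $x$ in the viscosity sense. Suppose that, for some $r>0$, $A\ge0$ and measurable $m\ge0$, and all $x',y\in\mathbb R^n$,
$$
\delta(u,x',y)\le m(|y|)+A|y|^\gamma\,\mathbb 1_{\{|x'-x|\ge r\}},\qquad (1-s)\int_0^\infty\frac{m(t)}{t^{1+2s}}\,dt\le B .
$$
Then the integrals $L_Mu(x)$ converge absolutely, and their infimum over $\mathcal M$ is attained in $\mathcal M_{\theta,\Lambda}$. Here $\theta,\Lambda$ depend only on $n,f,s,\gamma,\eta,A,B,r$. If $A=0$, they can be chosen uniformly for $s\in[s_0,1)$, for any $s_0>p$.

**(b) Solutions.** Theorem 1 holds for this $f$ and this range of $\gamma$, provided $q(2s-\gamma)<\alpha\le1$.

**(c) The restriction $s>p$ is sharp.** For each $p\in(0,1)$ there is an $f$ satisfying $H(1,p)$ such that, for every $s\le p$, uniform ellipticity fails for a trigonometric polynomial $u$ with $\mathcal F_s[u]\ge1/2$ in $B_1$. For $p=1/2$ one can take $f=\sigma_n/\sigma_{n-1}$.

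Theorem 1 is the case $d=k$, $p=q=0$ of (b). Part (a), with $A=0$ and $m(t)=C\min(t^2,t)$, contains the main theorem of [GJ], including its stability as $s\to1$, and extends it to all Hessian quotients. Part (c) shows that, for each $s$, that theorem does not extend to every $f$ allowed in [GJ]. We do not claim that the constants in (b) are uniform as $s\to1$.

**Method and credit.** Comparing $M$ with $M+tI$ to obtain $L_Mu\ge c|M|^s$ is the strategy of [CGS] for $k=2$. Lemmas 5–7 give a localized, quantitative version for all $f$ satisfying $H(d,p)$.

The main new step is Proposition 11, where we touch $u$ from below by a perturbation of its mollification at scale $\rho$. The matrix selected by the equation may degenerate as $\rho\to0$. Above the critical exponent, however, its ellipsoids have eccentricity much smaller than $1/\rho$, and averaging over one of them improves the exponent. Averages of solutions are used as subsolutions as in [CS2], and the integral term at a contact point is used in the spirit of [Si].

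## 2. Algebraic lemmas

**Lemma 4.** For $2\le k\le n$, the functions $\sigma_k^{1/k}$ and $\tilde f_k$ satisfy $H(k,0)$. For $1\le l<k\le n$, the function $(\sigma_k/\sigma_l)^{1/(k-l)}$ satisfies $H(k-l,\frac12)$.

*Proof.* On $\Gamma_k\subset\Gamma_2$ we have $|\lambda|^2=\sigma_1^2-2\sigma_2<\sigma_1^2$. Let $(\lambda|i)$ denote $\lambda$ with its $i$-th entry deleted. We use the standard inequality (see [CW, HMW])
$$
\lambda_{\max}\,\sigma_{j-1}(\lambda|i)\ge\tfrac jn\,\sigma_j(\lambda)\qquad(\lambda\in\Gamma_j,\ 1\le i\le n).\tag{2}
$$
For $f=\sigma_k^{1/k}$ we have $f_i=\sigma_{k-1}(\lambda|i)/k$ on $\Sigma$. Hence $1/(n\sigma_1)\le f_i\le C\sigma_1^{k-1}$.

For $\tilde f_k$, put $\xi=\sigma_1(\lambda)\mathbf 1-\lambda$. Then $\sigma_1(\xi)=(n-1)\sigma_1(\lambda)$ and $\partial_i\tilde f_k(\lambda)=\sum_{j\ne i}f_j(\xi)$, so the claim follows from the previous case.

For the quotient, put $Q_j=\sigma_j/\sigma_{j-1}$. On $\Sigma$,
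$$\prod_{l<j\le k}Q_j=1,\qquad (k-l)f_i=\sum_{l<j\le k}\frac{\partial_iQ_j}{Q_j}.$$
Newton's inequality $\sigma_j\sigma_{j-2}\le\frac{j-1}j\sigma_{j-1}^2$ holds for all real vectors. Together with (2) it gives
$$
\partial_iQ_j=\frac{\sigma_{j-1}(\lambda|i)^2-\sigma_j(\lambda|i)\sigma_{j-2}(\lambda|i)}{\sigma_{j-1}^2}\ge c\,\frac{Q_j^2}{\sigma_1^2}.
$$
Some $Q_j$ in the product is at least $1$, so $f_i\ge c\sigma_1^{-2}$. Newton's inequality also gives $Q_j\le\sigma_1$. Therefore
$$
(k-l)f_i\le\frac{\sigma_{k-1}(\lambda|i)}{\sigma_k}\le\frac n{Q_k}=n\prod_{l<j<k}Q_j\le n\sigma_1^{k-l-1}.\qquad\square
$$

Until the end of Section 4, $f,s,q,\gamma$ are as in Theorem 3(a),(b). Concavity and homogeneity give $Df(\lambda)\cdot\lambda'\ge f(\lambda')$ for $\lambda,\lambda'\in\Gamma$, with equality if $\lambda'=\lambda$. In particular $|M|\ge f(\mathbf 1)/n$ on $\mathcal M$. The set $\Sigma$ is closed in $\mathbb R^n$, because $f=0$ on $\partial\Gamma$.

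**Lemma 5.** For $M\in\mathcal M$ and $t>0$ there are $\lambda\in\Sigma$ and $\mu\ge1+t\sigma_1(\lambda)$ such that $(M+tI)/\mu$ has eigenvalues $Df(\lambda)$, and so lies in $\mathcal M$. Moreover, with $c=c(f)>0$,
$$
\mu\ge c\,|M|^{1/d}\,t^{1-1/d},\qquad\text{and}\qquad \mu\ge1+ct^p\ \text{ if }t\ge\lambda_{\min}(M).
$$

*Proof.* Let $\xi$ be the eigenvalue vector of $M$. On $\Sigma$,
$$(\xi+t\mathbf 1)\cdot\lambda\ge1+t\sigma_1(\lambda)\ge 1+t|\lambda|/C_0 .$$
So the left side attains its minimum $\mu$ at some $\lambda\in\Sigma$, and $\mu\ge1+t\sigma_1(\lambda)$. Lagrange's rule and Euler's identity give $\xi+t\mathbf 1=\mu Df(\lambda)$. Hence
$$|M|\le C_0\mu\,\sigma_1(\lambda)^{d-1}\le C_0\mu^dt^{1-d}.$$
If $t\ge\min\xi_i$, then $2t\ge C_0^{-1}\sigma_1(\lambda)^{-1/(1-p)}$. This gives $t\sigma_1(\lambda)\ge ct^p$. $\square$

**Lemma 6.** Let $J$ be a real function on positive definite matrices, homogeneous of degree $s$, with $J\ge1$ on $\mathcal M$. Suppose that, for some $K\ge1$ and $A_1\ge0$,
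$$
J(M+tI)\le J(M)+Kt^s+A_1t^{\gamma/2}|M|^{s-\gamma/2}\qquad(M>0,\ t>0).\tag{3}
$$
There is $c=c(f,s,\gamma,A_1)\in(0,1)$ such that, for $M\in\mathcal M$:

(i) $J(M)\ge cK^{1-d}|M|^s$;

(ii) if $J(M)\le1+cK^{-q}$, then $\lambda_{\min}(M)^s\ge cK^{-1-q}$.

If $A_1=0$, then $c$ can be chosen uniformly for $s\in[s_0,1)$, $s_0>p$.

*Proof.* Put $\vartheta=1-\gamma/(2s)$, so that $0<\vartheta(d+q)<1$. With $\mu$ from Lemma 5 we have $\mu^s\le J(M+tI)$, and so
$$
\mu^s\le J(M)+Kt^s+A_1t^s\big(|M|^s/t^s\big)^{\vartheta}.\tag{4}
$$

(i) Choose $t^s=\varepsilon|M|^s$, where $\varepsilon=aK^{-d}$ and $0<a\le1$. By Lemma 5 and (4),
$$
\frac{J(M)}{|M|^s}\ge c_1\varepsilon^{1-1/d}-K\varepsilon-A_1\varepsilon^{1-\vartheta}\ge\varepsilon^{1-1/d}\big(c_1-a^{1/d}-A_1a^{1/d-\vartheta}\big).
$$
Since $\vartheta<1/d$, a small fixed $a$ gives (i).

(ii) If $J(M)\le2$, then (i) gives $|M|^s\le CK^{d-1}$. Choose $t^{s-p}=a/K$ with a new $a\in(0,1]$. Then $t\le1$, $t^s=(a/K)^{1+q}$ and $t^p=(a/K)^q$. The last two terms of (4) sum to at most
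$$
t^p\Big(a+CA_1a^{1-\vartheta(1+q)}K^{\vartheta(d+q)-1}\Big)\le t^p\Big(a+CA_1a^{1-\vartheta(1+q)}\Big).
$$
If $\lambda_{\min}(M)\le t$, Lemma 5 gives $\mu^s\ge1+c_2t^p$. For a small fixed $a$, (4) then yields $J(M)\ge1+\frac12c_2a^qK^{-q}$. This contradicts the hypothesis of (ii) if $c$ is small. Hence $\lambda_{\min}(M)>t$.

When $A_1=0$, all these choices are uniform for $s\in[s_0,1)$. $\square$

## 3. Comparison of the linear operators, and subsolutions

Let $Z$ be a standard Gaussian vector and put $P_Mv(x)=\mathbb E\,v(x+\sqrt{2M}\,Z)$. Then $P_{M+N}=P_MP_N$. If $L_Iv(x)$ converges absolutely, Fubini's theorem gives the subordination formula
$$
L_Mv(x)=a_s\int_0^\infty\big(P_{\tau M}v(x)-v(x)\big)\frac{d\tau}{\tau^{1+s}},\qquad a_s=\frac s{\Gamma(1-s)}.\tag{5}
$$
Since $|M^{1/2}y|\le|M|^{1/2}|y|$, we also have
$$
\int_{|y|\ge r}\mathcal K_M\le Cr^{-2s}|M|^s,\qquad |L_Mv(x)|\le C|M|^s\sup_{y\neq0}\frac{|\delta(v,x,y)|}{\min(|y|^2,|y|^b)}.\tag{6}
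$$

**Lemma 7.** Let $v$ be continuous and $O(|x|^b)$ at infinity, and let $L_Iv(x)$ converge absolutely. Suppose that $\omega\ge0$ and
$$P_{\tau I}v-v\le\omega(\tau)+A\tau^{\gamma/2}\,\mathbb 1_{\mathbb R^n\setminus B_r(x)}\quad\text{in }\mathbb R^n,\text{ for all }\tau>0.$$
Then
$$
L_{M+tI}v(x)\le L_Mv(x)+t^s a_s\int_0^\infty\frac{\omega(\tau)}{\tau^{1+s}}d\tau+CA\,r^{\gamma-2s}\,t^{\gamma/2}|M|^{s-\gamma/2}.
$$

*Proof.* By (5),
$$
L_{M+tI}v(x)-L_Mv(x)=a_s\int_0^\infty P_{\tau M}\big(P_{\tau tI}v-v\big)(x)\,\frac{d\tau}{\tau^{1+s}} .
$$
By Chebyshev's inequality,
$$P_{\tau M}(P_{\tau tI}v-v)(x)\le\omega(\tau t)+A(\tau t)^{\gamma/2}\min\{1,\,2n\tau|M|/r^2\}.$$
Now integrate, using $0<s-\gamma/2<1$. $\square$

Fix the $C^2$ probability density $\varphi(x)=c(1-|x|^2)_+^3$. For a kernel such as $\varphi$ we write $\varphi^\rho=\rho^{-n}\varphi(\cdot/\rho)$. For a function $v$ we write $v_\rho=v*\varphi^\rho$. The next lemma is standard.

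**Lemma 8.** Let $\mathcal F_s[u]\ge\psi$ in a ball $\Omega$ in the viscosity sense, with $\psi$ continuous. Then $L_Mu\ge\psi$ in $\mathcal D'(\Omega)$ for every $M\in\mathcal M$. In particular, $L_Mu_\rho(x)\ge\psi_\rho(x)$ if $\overline{B_\rho(x)}\subset\Omega$.

*Proof.* The function $u$ is a viscosity subsolution of $L_Mu=\psi$. Cutting $u$ off far from $\Omega$ changes $\psi$ by a continuous function, so we may assume that $u$ has compact support.

Its sup-convolutions $u^{(\varepsilon)}$ are semiconvex and converge uniformly to $u$. On compact subsets of $\Omega$ they satisfy $L_Mu^{(\varepsilon)}\ge\psi-o(1)$ in the viscosity sense. This inequality then holds pointwise at their points of twice differentiability, hence almost everywhere.

Since $\delta(u^{(\varepsilon)},x,y)\ge-C_\varepsilon\min(|y|^2,1)$, Tonelli's theorem gives
$$\int u^{(\varepsilon)}L_M\chi=\int\chi\,L_Mu^{(\varepsilon)}\ge\int\chi\psi-o(1)\qquad\text{for }0\le\chi\in C_c^2(\Omega).$$
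Let $\varepsilon\to0$. $\square$

**Proof of Theorem 3(a).** For small $\rho$ we have $\delta(u_\rho,x,y)\le m(|y|)$, and $L_Mu_\rho(x)\ge\eta$ for $M\in\mathcal M$. By Fatou's lemma, $L_Mu(x)\ge\eta$ and the integral converges absolutely. The kernels are comparable, so it converges absolutely for every $M>0$, and it is locally Lipschitz in $M$.

Apply Lemma 7 with $\omega(\tau)=\frac12\mathbb E\,m(\sqrt{2\tau}\,|Z|)$ and with $CA$ in place of $A$. Here
$$a_s\int_0^\infty\frac{\omega(\tau)}{\tau^{1+s}}d\tau=\frac{c_{n,s}}2\int\frac{m(|y|)}{|y|^{n+2s}}dy\le C(n)B .$$
So $J(M)=L_Mu(x)/\mathcal F_s[u](x)$ satisfies the hypotheses of Lemma 6 with $K=1+C(n)B/\eta$ and $A_1=CAr^{\gamma-2s}/\eta$. Hence a minimizing sequence $M_j$ eventually lies in $\mathcal M_{\theta,\Lambda}$, with $\theta,\Lambda$ as stated. A subsequence converges to some $M$ with $J(M)=1$.

It remains to show that $M\in\mathcal M$. Apply Lemma 5 to $M_j$ with $t_j=J(M_j)-1+1/j\to0$. This gives $\lambda^j$ and $\mu_j$ with
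$$
\big(1+t_j\sigma_1(\lambda^j)\big)^s\le\mu_j^s\le J(M_j+t_jI)\le1+Ct_j .
$$
Thus $\mu_j\to1$ and $\lambda^j$ is bounded. If $\lambda\in\Sigma$ is a limit point of $\lambda^j$, then $M$ has eigenvalues $Df(\lambda)$. $\square$

## 4. Proof of Theorem 3(b) and Theorem 1

Let $u$ and $\psi$ be as in the statement. In this section "locally" means on each $B_R$ with $R<1$. Constants, and the meaning of "small $\rho$", may depend on $R$, on the exponent $\beta$ below, and on the data listed in Theorem 1.

For $\beta\ge\gamma$, consider the property
$$
u_\rho-u\le C\rho^\beta\quad\text{locally, for all }\rho>0.\tag{$S_\beta$}
$$
By (1), $u_\rho-u\le\frac A2\rho^\gamma$ in all of $\mathbb R^n$. So $(S_\gamma)$ holds, only small $\rho$ matter in $(S_\beta)$, and $(S_\beta)$ implies $(S_{\beta'})$ for $\gamma\le\beta'\le\beta$. We shall raise $\beta$ above $2s$.

### 4.1. Consequences of $(S_\beta)$

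**Lemma 9.** Assume $(S_\beta)$.

(i) Locally, $P_{\tau I}u-u\le C\tau^{\beta/2}$ for all $\tau>0$.

(ii) If $\beta<2s$, then locally $|D^2u_\rho|\le C\rho^{\beta-2}$ for small $\rho$.

*Proof.* (i) The identity $e^{-|x|^2}=\frac16\int_0^\infty(a-|x|^2)_+^3e^{-a}da$ gives
$$P_{\tau I}u-u=c\int_0^\infty\big(u_{2\sqrt{a\tau}}-u\big)\,a^{3+n/2}e^{-a}\,da .$$
Now apply $(S_\beta)$.

(ii) A multiple of $I$ lies in $\mathcal M$. So by Lemma 8, $\nu=L_Iu$ is a nonnegative measure in $B_1$. We first bound its mass on small balls.

Let $\Phi$ be the radial solution of $\Delta\Phi=\varphi-\delta_0$ that vanishes outside $B_1$. It is integrable, and positive in $B_1$. For continuous $v$ we have, as distributions,
$$v_t-v=t^2\,\Phi^t*\Delta v.\tag{7}$$
The kernel $\Psi=\Phi*\varphi$ is nonnegative, $C^2$, supported in $\overline{B_2}$, and at least $c>0$ on $B_1$. Put $v=u*\Psi^\rho$. By (7), locally
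$$\Delta v=\rho^{-2}(u_\rho-u)_\rho\le C\rho^{\beta-2}.$$
Using (7) again, $v_t-v\le Ct^2\rho^{\beta-2}$ for $t\le\rho$. For all $t$ we have $v_t-v=(u_t-u)*\Psi^\rho\le Ct^\beta$. Since $\int_0^\infty\varphi^t(y)\,t^{-1-2s}dt=c|y|^{-n-2s}$, it follows that
$$
\nu*\Psi^\rho=L_Iv=c\int_0^\infty(v_t-v)\frac{dt}{t^{1+2s}}\le C\rho^{\beta-2s}.
$$
Thus $\nu(B_\rho(x))\le C\rho^{n-2s+\beta}$ locally, for small $\rho$.

Let $R<R'<1$, and let $\nu'$ be the restriction of $\nu$ to $B_{R'}$. It satisfies the last bound for all balls. Let $\mathcal R=c|x|^{2s-n}$ be the fundamental solution of $(-\Delta)^s$.

The function $h=u+\mathcal R*\nu'$ is $s$-harmonic in $B_{R'}$ in the sense of distributions, and $\int|h|(1+|x|)^{-n-2s}dx\le C$. So $h$ is smooth in $B_{R'}$, and the interior estimates for $s$-harmonic functions give $|D^2h_\rho|\le C$ in $B_R$.

Finally, $|D^2\mathcal R_\rho(y)|\le C(\rho+|y|)^{2s-n-2}$. Summing over dyadic annuli gives
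$$|D^2(\mathcal R*\nu')_\rho|\le C\sum_{j\ge0}(2^j\rho)^{\beta-2}\le C\rho^{\beta-2}.\qquad\square$$

**Lemma 10.** Assume $(S_\beta)$ with $\beta\ne2s$. Put $K=\rho^{\beta-2s}$ if $\beta<2s$, and $K=1$ if $\beta>2s$. Locally in $x$ and for small $\rho$, the function $J(M)=L_Mu_\rho(x)/\psi_\rho(x)$ satisfies, for all $M\in\mathcal M$,
$$
J(M)\ge1,\qquad |M|^s\le CK^{d-1}J(M),\tag{8}
$$
$$
J(M)\le1+cK^{-q}\ \Longrightarrow\ \lambda_{\min}(M)^s\ge cK^{-1-q}.\tag{9}
$$

*Proof.* Lemma 8 gives $J\ge1$ on $\mathcal M$. By (1), $P_{\tau I}u_\rho-u_\rho\le C\tau^{\gamma/2}$ in $\mathbb R^n$. On a ball $B_r(x)$ of fixed small radius, Lemma 9(i) also gives the bound $C\tau^{\beta/2}$.

If $\beta<2s$, then in addition $\delta(u_\rho,x',y)\le C\rho^{\beta-2}|y|^2$ for $x'\in B_r(x)$ and all $y$. This follows from Lemma 9(ii) when $|y|\le r$, and from (1) when $|y|>r$. So Lemma 7 applies to $u_\rho$ with
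$$
\omega(\tau)=C\min(\tau\rho^{\beta-2},\tau^{\beta/2})\ \text{ if }\beta<2s,\qquad \omega(\tau)=C\min(\tau^{\beta/2},\tau^{\gamma/2})\ \text{ if }\beta>2s .
$$
In both cases $\int_0^\infty\omega(\tau)\tau^{-1-s}d\tau\le CK$. Since $\psi_\rho\ge\eta$, inequality (3) holds with $CK$ in place of $K$ and with $A_1=C$. Apply Lemma 6. $\square$

### 4.2. Improving the exponent

By the hypotheses on $\alpha$ and $\gamma$,
$$\kappa:=\min\{\alpha-q(2s-\gamma),\ \ 2s-(d+q)(2s-\gamma)\}\in(0,1].$$
Let $\zeta(y)=2|y|^2/(1+|y|^2)$. Note that $\zeta\ge1$ outside $B_1$.

**Proposition 11.** If $(S_\beta)$ holds and $\gamma\le\beta<2s$, then $(S_{\beta+(1-s)\kappa/2})$ holds.

*Proof.* Let $\rho$ be small and put $K=\rho^{\beta-2s}\le\rho^{\gamma-2s}$. The definition of $\kappa$ gives
$$
\rho^\alpha K^q\le\rho^\kappa,\qquad \rho^\gamma K^{d-1+q}\le\rho^\kappa,\qquad \rho^{2s}K^{d+q}\le\rho^\kappa.\tag{10}
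$$
Put $w=u_\rho-u$. Fix $\bar x\in B_R$ and put $r=(1-R)/4$. We must bound $w(\bar x)$ from above, and we may assume that it is positive.

*Step 1: a contact point.* Since $w\le\frac A2\rho^\gamma$, the function $w-A\rho^\gamma\zeta((\cdot-\bar x)/r)$ is negative outside $B_r(\bar x)$. So it attains its maximum $H\ge w(\bar x)$ over $\mathbb R^n$ at some $x_0\in B_r(\bar x)$. Define
$$
g=u_\rho-H-A\rho^\gamma\zeta\Big(\frac{\cdot-\bar x}r\Big)-\rho^\gamma\zeta(\cdot-x_0),\qquad U=u-g .
$$
Then $U\ge0$ in $\mathbb R^n$, $U$ vanishes only at $x_0$, and $U\ge H-w$.

*Step 2: the matrix selected by the equation.* Use $g$ as a test function in $B_\varepsilon(x_0)$. By the supersolution property and (6), there is $M=M_\varepsilon\in\mathcal M$ such that
$$
L_Mu_\rho(x_0)+I_\varepsilon\le\psi(x_0)+\rho^\alpha+C\rho^\gamma|M|^s,\qquad I_\varepsilon:=\int_{|y|\ge\varepsilon}U(x_0+y)\,\mathcal K_M(y)\,dy\ge0 .
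$$
Divide by $\psi_\rho(x_0)=\psi(x_0)+O(\rho^\alpha)$. With $J$ as in Lemma 10 at the point $x_0$, (8) and (10) give
$$
J(M)+cI_\varepsilon\le1+C\rho^\alpha+C\rho^\gamma K^{d-1}J(M)\le1+C\rho^\kappa K^{-q}J(M).
$$
For small $\rho$ this implies $J(M)\le2$, and then
$$\big(J(M)-1\big)+cI_\varepsilon\le C\rho^\kappa K^{-q}.$$
Both terms on the left are nonnegative. So (9) applies for small $\rho$, and with (8) we obtain
$$
\lambda_{\min}(M)^s\ge cK^{-1-q},\qquad |M|^s\le CK^{d-1}.\tag{11}
$$
These bounds do not depend on $\varepsilon$. Let $\varepsilon\to0$ along a sequence for which $M_\varepsilon$ converges. By Fatou's lemma, the limit $M>0$ satisfies (11) and
$$
\int U(x_0+y)\,\mathcal K_M(y)\,dy\le C\rho^\kappa K^{-q}.\tag{12}
$$

*Step 3: averaging over an ellipsoid.* Put
$$\ell=\rho^{1-\kappa/4},\qquad E=\ell\,\lambda_{\min}(M)^{-1/2}M^{1/2}B_1\supset B_\ell .$$
By (11) and (10), the longest semiaxis of $E$ is at most
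$$C\ell K^{(d+q)/(2s)}\le C\rho^{-\kappa/4}\rho^{\kappa/(2s)}\le C\rho^{\kappa/4}.$$
So $x_0+E\subset B_{2r}(\bar x)$ for small $\rho$.

The probability density $\pi=|E|^{-1}\mathbb 1_E*\varphi^\ell$ is at most $|E|^{-1}$ and vanishes outside $2E$. On $2E$ we have $\mathcal K_M\ge c\,\lambda_{\min}(M)^s\ell^{-2s}|E|^{-1}$. Hence $\pi\le C\ell^{2s}K^{1+q}\mathcal K_M$. Since $U\ge0$, (12) gives
$$
H-\int w(x_0+y)\,\pi(y)\,dy\le\int U(x_0+y)\,\pi(y)\,dy\le C\ell^{2s}K\rho^\kappa\le C\rho^{\beta+\kappa/2}.
$$
The integral on the left is the average of $w_\ell=(u_\ell)_\rho-u_\ell$ over $x_0+E$. By Lemma 9(ii) at scale $\ell$, and because $\varphi$ is even, this average is at most
$$C\rho^2\ell^{\beta-2}=C\rho^{\beta+(2-\beta)\kappa/4}\le C\rho^{\beta+(1-s)\kappa/2}.$$
Therefore $w(\bar x)\le H\le C\rho^{\beta+(1-s)\kappa/2}$. $\square$

The gain does not depend on $\beta$. After finitely many steps (lowering $\beta$ slightly if it equals $2s$), we obtain $(S_\beta)$ for some $\beta>2s$. Hence **(8) and (9) hold with $K=1$**, locally and for all small $\rho$.

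### 4.3. The truncated equation

We claim that $\mathcal F_s^{\theta,\Lambda}[u]=\psi$ in $B_{7/8}$ in the viscosity sense, with $\theta,\Lambda$ depending only on the data. The subsolution inequality is immediate.

For the supersolution inequality, let $g$ touch $u$ strictly from below at $x_0\in B_{7/8}$ in $\mathcal U$. Let $v=g$ in $\mathcal U$ and $v=u$ outside. Choose a ball $D\Subset\mathcal U\cap B_{7/8}$ centred at $x_0$. By (6), $|L_Mv|\le C_v|M|^s$ in $D$.

Fix $\varepsilon\in(0,1)$ and put $V=(1-\varepsilon)u_\rho+\varepsilon v$. Below, $o(1)$ refers to $\rho\to0$. We have $u-V\ge-A\rho^\gamma$ in $\mathbb R^n$, and $u-V\to\varepsilon(u-g)$ uniformly on $\overline D$. So the minimum $h_\rho$ of $u-V$ over $\overline D$ tends to $0$, and it is attained at points $x_\rho\to x_0$.

The function $W=V+h_\rho-\rho\,\zeta(\cdot-x_\rho)$ touches $u$ strictly from below at $x_\rho$ in $D$. Outside $D$ we have $u\ge W-o(1)$ uniformly. The supersolution property, (6), and $|M|\ge f(\mathbf 1)/n$ give $M=M_\rho\in\mathcal M$ with
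$$
(1-\varepsilon)\,\psi_\rho(x_\rho)J(M)+\varepsilon L_Mv(x_\rho)\le\psi_\rho(x_\rho)+o(1)|M|^s,\tag{13}
$$
where $J$ is as in Lemma 10 at the point $x_\rho$.

Since $|M|^s\le CJ(M)$, it follows that
$$\big(1-\varepsilon-CC_v\varepsilon-o(1)\big)J(M)\le1.$$
Fix $\varepsilon$ small, depending on $v$. Then $J(M)\le1+c$ for small $\rho$. By (8) and (9), $M\in\mathcal M_{\theta,\Lambda}$ with $\theta,\Lambda$ independent of $v$. Inserting $J(M)\ge1$ in (13) now gives
$$L_Mv(x_\rho)\le\psi(x_0)+o(1).$$
The functions $L_Mv$, $M\in\mathcal M_{\theta,\Lambda}$, are equicontinuous at $x_0$, because
$$\int|\delta(v,x,y)-\delta(v,x_0,y)|\,|y|^{-n-2s}dy\to0\quad\text{as }x\to x_0.$$
Hence $\mathcal F_s^{\theta,\Lambda}[v](x_0)\le\psi(x_0)$, which proves the claim.

### 4.4. Conclusion

We use the following case of Serra's theorem [Se, Theorem 1.3(b)].

> Let $L_a$ be operators with even kernels, uniformly comparable to $|y|^{-n-2s}$ and with gradients bounded by $C|y|^{-n-2s-1}$. Let $\alpha'>0$ be small in terms of $n$, $s$ and these bounds, with $2s+\alpha'\notin\mathbb Z$, and let $\|c_a\|_{C^{\alpha'}(B_1)}\le C_1$. For bounded continuous exterior data $g$, the Dirichlet problem for $\inf_a(L_aw+c_a)=0$ in $B_1$ has a unique viscosity solution. It is classical, and $\|w\|_{C^{2s+\alpha'}(B_{1/2})}\le C(C_1+\|g\|_\infty)$.

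Take $\chi\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. By §4.3, $\chi u$ is a viscosity solution of
$$\inf_{M\in\mathcal M_{\theta,\Lambda}}\big(L_M(\chi u)+c_M\big)=0\ \text{ in }B_{7/8},\qquad c_M=L_M\big((1-\chi)u\big)-\psi .$$
The $c_M$ are uniformly bounded in $C^{0,\alpha}(B_{7/8})$. After scaling and covering, we obtain $\|u\|_{C^{2s+\alpha'}(B_{3/4})}\le C$ with $2s+\alpha'<2$, and $\mathcal F_s^{\theta,\Lambda}[u]=\psi$ pointwise in $B_{3/4}$.

By Lemma 8, $L_Mu\ge\psi$ in $B_{3/4}$ for every $M\in\mathcal M$. So $\mathcal F_s[u]=\psi$ there as well. Finally, Theorem 3(a) applies at each $x\in B_{1/2}$, with $r=1/8$ and $m(t)=C\min(t^{2s+\alpha'},t^\gamma)$. After enlarging $[\theta,\Lambda]$, it shows that the infimum is attained in $\mathcal M_{\theta,\Lambda}$. $\square$

## 5. Sharpness

### Proof of Theorem 2

Here $\gamma=2s(1-1/k)$, so $2s-1<s\le\gamma<2s$. We first note that
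$$
\int_0^\infty\frac{|1+r|^\gamma+|1-r|^\gamma-2}{r^{1+2s}}dr=\mathrm{P.V.}\!\int_{\mathbb R}\frac{|\tau|^\gamma-1}{|1-\tau|^{1+2s}}d\tau=\int_{-1}^1\frac{(1-|\tau|^\gamma)(|\tau|^{2s-1-\gamma}-1)}{|1-\tau|^{1+2s}}d\tau>0.\tag{14}
$$
The second equality comes from the substitution $\tau\mapsto1/\tau$ on $|\tau|>1$.

Write $t=x_k$. Let $0\le\chi\in C_c^\infty(\mathbb R^{k-1})$ be radial and equal to $1$ on $\{|z|\le2\}$. Let $0\le h\in C_c^\infty((2,3))$ with $h\not\equiv0$. Define
$$u(x)=|z|^\gamma\big(1+\chi(z)h(t)\big).$$
Then $u=|z|^\gamma$ in $B_1$. Also $|u|\le C|z|^\gamma$ and $|D^2u|\le C|z|^{\gamma-2}$. Treating the cases $|y|\ge|z|/2$ and $|y|<|z|/2$ separately, we get $|\delta(u,x,y)|\le A|y|^\gamma$.

*Step 1: reduction to $k$ variables.* By (5), at points with $z\ne0$ we have $L_Mu=L_{M'}u$. Here $M'$ is the upper left $k\times k$ block of $M$, and the right side is computed in $\mathbb R^k$. Let $\mathcal N$ be the set of $k\times k$ matrices $N>0$ with $\det N=k^{-k}$.

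For a $k\times k$ matrix $T>0$, the eigenvalues of $T\oplus0$ lie in $\Gamma_k$, and $F(T\oplus0)=(\det T)^{1/k}$. The block of $DF(T\oplus0)$ is therefore $\frac1k(\det T)^{1/k}T^{-1}$. So every element of $\mathcal N$ occurs as a block.

Conversely, concavity and homogeneity of $F$ give $\operatorname{tr}(M'T)\ge(\det T)^{1/k}$ for $M\in\mathcal M$. Taking $T=(M')^{-1}$ gives $\det M'\ge k^{-k}$. Thus
$$\mathcal F_s[u]=\inf_{N\in\mathcal N}L_Nu$$
wherever $z\neq0$ and the right side is nonnegative.

*Step 2: scaling.* For $0\le\varepsilon\le1$ and $|t|\le1$ put
$$u^{[\varepsilon]}=|z|^\gamma\big(1+\chi(\varepsilon z)h(x_k)\big),\qquad J_{\varepsilon,t}(N)=L_Nu^{[\varepsilon]}(e_1,t).$$
For $\varepsilon>0$ and $S=\operatorname{diag}(\varepsilon,\dots,\varepsilon,1)$ we have $u\circ S=\varepsilon^\gamma u^{[\varepsilon]}$. Hence
$$
L_Nu(\varepsilon e_1,t)=\varepsilon^\gamma J_{\varepsilon,t}(S^{-1}NS^{-1})=J_{\varepsilon,t}\big(\varepsilon^{2(k-1)/k}S^{-1}NS^{-1}\big).\tag{15}
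$$
The map $N\mapsto\varepsilon^{2(k-1)/k}S^{-1}NS^{-1}$ is a bijection of $\mathcal N$. By rotational symmetry in $z$, for $0<|z|\le1$ and $|t|\le1$,
$$\inf_{\mathcal N}L_Nu(z,t)=\psi(z,t):=\inf_{\mathcal N}J_{|z|,t}.$$
The last expression defines $\psi$ for $z=0$ as well.

*Step 3: $\psi$ is positive.* Fix a continuous $\chi_0$ on $\mathbb R^{k-1}$, supported in $\{|y'|\le1/2\}$, with $0\le\chi_0\le1/4$ and $\chi_0(0)>0$. For $y=(y',y_k)$,
$$
\delta\big(u^{[\varepsilon]},(e_1,t),y\big)\ge D_t(y):=|e_1+y'|^\gamma+|e_1-y'|^\gamma-2+\chi_0(y')\big(h(t+y_k)+h(t-y_k)\big).
$$
The function $G_t(y)=\int_0^\infty D_t(ry)\,r^{-1-2s}dr$ is continuous in $(t,y)$ and homogeneous of degree $2s$ in $y$. It is positive for $y\ne0$:

* if $y_1\ne0$, use $|e_1\pm ry'|\ge|1\pm ry_1|$ and (14);
* if $y_1=0$ and $y'\ne0$, the integrand is positive;
* if $y'=0$, only the term containing $h$ remains, and its integral is positive.

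By compactness, $G_t(y)\ge c|y|^{2s}$. Polar coordinates now give
$$
J_{\varepsilon,t}(N)\ge c|N|^s\qquad(N>0,\ 0\le\varepsilon\le1,\ |t|\le1).\tag{16}
$$
So $\psi\ge c>0$. By Step 1, $\mathcal F_s[u]=\psi$ pointwise in $B_1\setminus\{z=0\}$. By (15) and (16),
$$\mathcal F_s^{\theta,\Lambda}[u]\ge c\,\theta^s|z|^{\gamma-2s}\to+\infty\quad\text{as }z\to0 .$$

*Step 4: $\psi$ is Lipschitz.* We have $J_{\varepsilon,t}(I/k)\le C$. So by (16), the infimum defining $\psi$ can be restricted to a fixed compact subset of $\mathcal N$. Up to a term independent of $(\varepsilon,t)$, $J_{\varepsilon,t}(N)$ equals
$$\int_2^3\!\!\int_{\mathbb R^{k-1}}|z|^\gamma\chi(\varepsilon z)h(\tau)\,\mathcal K_N(z-e_1,\tau-t)\,dz\,d\tau .$$
Here $|\tau-t|\ge1$. For $N$ in the compact set, the derivatives of this expression in $\varepsilon$ and $t$ are bounded by $C\int_{\mathbb R^{k-1}}(1+|z|)^{\gamma+1-k-2s}dz$. This is finite because $\gamma<2s$. Hence $\psi$ is Lipschitz.

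*Step 5: the singular set.* Where $z\ne0$, $u$ is smooth and the pointwise equation implies both viscosity inequalities. Let $x_0\in B_1\cap\{z=0\}$. No $C^2$ function touches $u$ from above at $x_0$, since $\gamma<2$.

Let $g$ touch $u$ strictly from below at $x_0$ in $\mathcal U$, and let $v$ be its extension by $u$. Choose a cutoff $0\le\xi\le1$ supported in $\mathcal U$ and equal to $1$ near $x_0$. Then $\tilde v=\xi g+(1-\xi)u$ is continuous, $v\le\tilde v\le u$, and $\tilde v(x_0)=0$. On $\{z=0\}$ we have $\tilde v\le0$. Since the touching is strict, $\tilde v<0$ there in a punctured neighbourhood of $x_0$.

Let $M_j=\operatorname{diag}Df(j,\dots,j,1,0,\dots,0)\in\mathcal M$, with $k-1$ entries equal to $j$. At this point $\sigma_{k-1}(\lambda|i)$ equals $j^{k-2}$ for $i<k$, and $j^{k-1}+O(j^{k-2})$ for $i\ge k$. So $M_j/|M_j|$ tends to the orthogonal projection $\Pi$ onto $\{z=0\}$. By dominated convergence,
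$$
|M_j|^{-s}L_{M_j}\tilde v(x_0)\to\frac{c_{n,s}}2\int\frac{\delta(\tilde v,x_0,\Pi y)}{|y|^{n+2s}}dy<0 .
$$
Thus $\mathcal F_s[v](x_0)\le\mathcal F_s[\tilde v](x_0)<0<\psi(x_0)$. $\square$

**Remark.** Theorem 1 needs the equation, and not only the inequality $\mathcal F_s[u]\ge\eta$. For $\gamma$ as in Theorem 1, let $u=|x_1|^\gamma-\sum_{i\ge2}\cos x_i$. Formula (14) holds for this $\gamma$ too. So, for $x_1\neq0$,
$$L_Mu=cM_{11}^s|x_1|^{\gamma-2s}+\sum_{i\ge2}M_{ii}^s\cos x_i,\qquad c>0.$$
Hence $u$ satisfies (1) and $\mathcal F_s[u]\ge\eta>0$ in $B_1$. But $\inf_{\mathcal M}M_{11}=0$, so $\mathcal F_s[u]/\mathcal F_s^{\theta,\Lambda}[u]\to0$ as $x_1\to0$.

### Proof of Theorem 3(c)

Let $a=p/(1-p)$ and $f=(\sum\lambda_i^{-a})^{-1/a}$ on $\Gamma_n$. This $f$ satisfies the standing assumptions, and it equals $\sigma_n/\sigma_{n-1}$ when $p=1/2$. On $\Sigma$ we have $\lambda_i>1$ and $f_i=\lambda_i^{-1/(1-p)}$. So $H(1,p)$ holds, and $\mathcal M=\{M>0:\operatorname{tr}M^p=1\}$.

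For $s\le p$ and $M\in\mathcal M$, Jensen's inequality gives $\sum_iM_{ii}^s\ge\operatorname{tr}M^s\ge1$. Take $u=-\cos x_1-4\sum_{i\ge2}\cos x_i$. In $B_1$ all the cosines exceed $1/2$, so
$$
L_Mu=M_{11}^s\cos x_1+4\sum_{i\ge2}M_{ii}^s\cos x_i\ge\cos x_1+\sum_{i\ge2}M_{ii}^s .
$$
Letting $M\to e_1\otimes e_1$ in $\mathcal M$ shows that $\mathcal F_s[u]=\cos x_1\ge1/2$. On the other hand, $\mathcal F_s^{\theta,\Lambda}[u]\ge\cos x_1+\theta^s$ for all $\theta,\Lambda$. $\square$
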